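\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\top}
\let\hat\widehat

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of the Rodeo Theorem\\[6pt]
for Sparse Nonparametric Regression}\\[16pt]
Claude. Autonomous unpublished manuscript
\end{center}

\vskip15pt
\centerline{\bf Abstract}
\begin{quote}
The rodeo of Lafferty and Wasserman selects bandwidths for local linear
regression by testing derivatives of the estimator. Their main theorem says
that irrelevant bandwidths never move, while the $r$ relevant ones stop at
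$n^{-1/(4+r)+o(1)}$, in dimensions up to order $\log n/\log\log n$. We give
a short proof, based on an exact identity that expresses the design error of
each test statistic through two centered sums. The proof covers the uniform
design of the journal version and a class of nonuniform designs. The broader
statement in the arXiv preprint is false as printed, as we show by two
examples. We replace its condition on the design by one that is necessary
and sufficient apart from a borderline case.
\end{quote}

\section{Introduction}

Consider independent observations
\begin{equation}
Y_i=m(X_i)+\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
where $X_i\in\mathbb{R}^d$ has density $f$ and $\epsilon_i\sim N(0,\sigma^2)$
is independent of $X_i$. With two derivatives, the minimax squared error for
estimating $m$ is of order $n^{-4/(4+d)}$. If $m$ involves only $r$ of the
coordinates, one hopes for $n^{-4/(4+r)}$, even without knowing which
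coordinates they are.

The rodeo comes within a factor $n^{o(1)}$ of this rate by a greedy search
over bandwidths. It appears in the preprint \citet{LW05} and, with stronger
assumptions, in the journal article \citet{LW08}. Related greedy methods
estimate densities \citep{LLW07} and conditional densities \citep{N18,NLR21}.
Other procedures for nonparametric variable selection are studied by
\citet{BL08} and \citet{CD12}. We know of no later simplification of the
proof for the local linear rodeo.

The argument of \citet{LW05} follows \citet{RW94}. It expands the local
design matrix block by block, inverts the expansion, derives expansions of
the bias and the variance, and differentiates these in the bandwidth. It
then bounds the error probability of each test along the path.

In this paper we compare each test statistic directly with its infinite
sample version. The difference is given by an exact identity, and Bernstein's
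inequality shows that it is negligible next to the threshold. No expansion
is differentiated, and the density need not have derivatives. The only
probability tools in the proof of the main theorem are Bernstein's
inequality and the Gaussian tail bound.

The statement needs some care, since the main theorem of the preprint is not
true as printed. It lets the second derivatives of $m$ grow logarithmically,
and it constrains the first derivatives of $f$ in the irrelevant directions
only weakly. Each of these admits a counterexample with $d=2$. The journal
version excludes both, by assuming bounded derivatives and a uniform design.
We keep bounded derivatives but allow nonuniform designs, and we obtain both
conclusions of the theorem with the original algorithm, exponents and range
of dimensions. Under the preprint's own assumptions on $f$, we obtain them
for the enlarged threshold proposed there.

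Several ingredients come from earlier work. \citet{N18} and \citet{NLR21}
analyze conditional density rodeos by using Bernstein's inequality to keep
the statistics near their means and then following the path. We use that
plan, and our function $L_j$ is, up to sign, their derivative kernel. Their
statistics are kernel averages, so no random matrix has to be inverted.
Centering a least squares residual by the population normal equations is
standard in random design regression \citep{CDL13,HKZ14}. Independence of
the irrelevant covariates from the others is used by \citet{HLR07} to study
cross-validation. The step added here is to center the \emph{differentiated}
normal equations as well, with bounds that lose only a factor $\sqrt d$.

Section~\ref{sec:idea} explains the idea, and Section~\ref{sec:rodeo} fixes
the algorithm and the notation. Section~\ref{sec:examples} presents the two
counterexamples. The results are stated in Section~\ref{sec:properties} and
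proved in Section~\ref{sec:proofs}.

\section{The Main Idea}\label{sec:idea}

Let $Z_j$ be the derivative of the local linear estimator in the $j$th
bandwidth, and let $D_j$ be the same derivative computed from an infinite
sample. Given the design, $Z_j$ is Gaussian with some mean $\mu_j$ and
standard deviation $s_j$. The rodeo compares $|Z_j|$ with a threshold of
order $s_j\sqrt{\log n}$. The Gaussian noise is harmless, so the task is to
bound $\mu_j-D_j$. This is delicate for an irrelevant variable, where we
cannot afford to lose a factor $C^d$, or even a factor $d$.

The population fit satisfies $d+1$ normal equations. Differentiating them in
the bandwidth gives $d+1$ more. Evaluated on the sample, the two systems
become two centered random vectors, and $\mu_j-D_j$ is exactly a linear
combination of their coordinates; see \eqref{eq:identity}. The coefficient
vectors have bounded length. The summands are proportional to the residual
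of a linear fit to $m$, which is $O(h_0^2)$ when $h_0$ is the starting
bandwidth. Only polylogarithmically many bandwidth vectors matter, so a union
bound costs $\sqrt{\log\log n}$ in each coordinate. The outcome is
\begin{equation}
|\mu_j-D_j|=O\bigl(h_0^2\,s_j\sqrt{d\log\log n}\,\bigr)
=o\bigl(s_j\sqrt{\log n}\,\bigr),
\end{equation}
because $d\log\log n=O(\log n)$ and $h_0\to0$. After this, the analysis of
the algorithm is deterministic.

\section{The Local Linear Rodeo}\label{sec:rodeo}

Fix a target point $x$ and a product kernel $K(u)=\prod_{l=1}^d k(u_l)$.
Products and quotients of vectors are taken coordinatewise. For
$h=(h_1,\dots,h_d)$, the estimator $\hat m_h(x)$ is the intercept of the
least squares fit of $Y_i$ on $(1,X_i-x)$ with weights $K((X_i-x)/h)$. Put
\begin{equation}
Z_j=\frac{\partial \hat m_h(x)}{\partial h_j},\qquad
\mu_j=\E(Z_j\mid X_1,\dots,X_n),\qquad
s_j^2=\operatorname{Var}(Z_j\mid X_1,\dots,X_n).
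\end{equation}
The noise level $\sigma>0$ is fixed and known. The algorithm is shown in
Figure~\ref{fig:rodeo}. Its parameters are
\begin{equation}
h_0=\frac{c_0}{\log\log n},\qquad \tau=\sqrt{2\log(nc_n)},\qquad
\beta=n^{-\alpha/\log^3 n}\ \text{ or a constant in }(0,1),
\end{equation}
where $c_0,\alpha>0$ and $\log(nc_n)\asymp\log n$. This includes the choices
in both versions of the paper.

\begin{figure}[ht]
\hrule
\begin{enumerate}
\item Start at $h^0=(h_0,\dots,h_0)$, with every variable active.
\item In sweep $t=0,1,\dots$, evaluate $Z_j$ and $\lambda_j=\tau s_j$ at the
current $h$ for all active $j$. Multiply $h_j$ by $\beta$ if
$|Z_j|>\lambda_j$, and deactivate $j$ if not.
\item When no variable is active, return the current vector $h^\star$ and
the estimate $\hat m_{h^\star}(x)$.
\end{enumerate}
\hrule
\caption{The rodeo with hard thresholding.}\label{fig:rodeo}
\end{figure}

The population version $\bar m_h(x)$ is the intercept $\theta_0$ of the
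minimizer of
\[
\E\Bigl[K\bigl((X_1-x)/h\bigr)
\bigl(m(X_1)-\theta_0-\theta_1^\T(X_1-x)\bigr)^2\Bigr].
\]
Let $D_j(h)=\partial\bar m_h(x)/\partial h_j$, taken from the left when
$h_j=h_0$. We also use
\begin{equation}
\nu=\int t^2k(t)\,dt,\qquad
L_j(u)=-\frac{\partial}{\partial u_j}\bigl(u_jK(u)\bigr),\qquad
N=nf(x)\prod_{l=1}^dh_l,
\end{equation}
and the deterministic scale
\begin{equation}
\Lambda(h)=\frac{\sigma\tau\|L_1\|_2}{\sqrt N}.
\end{equation}
The variables are labeled so that $m$ depends only on the first $r$.
Subscripts on $m$ denote partial derivatives, and
$h_+=\max_{j\le r}h_j$ is the largest relevant bandwidth. The functions $m$
and $f$ and the integers $d$ and $r$ may vary with $n$.

\section{Examples}\label{sec:examples}

The main theorem of \citet{LW05} allows any sufficiently smooth design for
which
\begin{equation}\label{eq:oldA1}
\partial_j\log f(x)=O(n^{-1/4}),\qquad j>r,
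\end{equation}
and it allows $m_{jj}(x)$ to grow logarithmically. Its first conclusion is
that $h_j^\star=h_0$ for all $j>r$, with probability tending to one. In both
examples below $d=2$, $r=1$, $x=0$, the hypotheses of that theorem hold, and
yet
\begin{equation}\label{eq:fail}
\P(h_2^\star=h_0)\longrightarrow0 .
\end{equation}
They are verified in Section~\ref{sec:verify}.

\begin{example}[Dependent covariates]\label{ex:dep}
Let $m(y)=y_1^2$ and $f(y)\propto(1+n^{-\gamma}y_1^2y_2^2)\,G(y)$, where
$0\le\gamma<1/2$. Here $G$ is smooth and positive, equal to $1$ near the
origin and to $e^{-|y|^2}$ outside a compact set. Then $\nabla f(0)=0$, so
\eqref{eq:oldA1} holds. For $\gamma=0$ the model does not even depend on $n$.
For $\gamma\ge1/4$, condition \eqref{eq:oldA1} holds uniformly near the origin.
\end{example}

\begin{example}[Growing curvature]\label{ex:curv}
Let $f$ be uniform on $[-\frac12,\frac12]^2$ and let $m(y)=(\log n)\,y_1^2$.
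\end{example}

The preprint's argument does not detect these cases because its expansion of
$\mu_j$ has a remainder of order $h_0^2/d$ in the first sweep, whereas the
threshold there is $n^{-1/2+o(1)}$.

\section{Properties of the Rodeo}\label{sec:properties}

Let $Q=x+[-h_0,h_0]^d$ be the starting window. The following conditions are
in force throughout this section.
\begin{enumerate}
\item[(C1)] $d=O(\log n/\log\log n)$ and $1\le r=O(1)$.
\item[(C2)] $k$ is an even, Lipschitz probability density that vanishes
outside $[-1,1]$.
\item[(C3)] The second and third derivatives of $m$ are continuous and
$O(1)$ on $Q$.
\item[(C4)] $|\log f(x)|=o(\log n)$ and $\sup_Q|f/f(x)-1|\to0$.
\end{enumerate}
Call $f$ \emph{$\kappa$-separable} if there are positive functions $f_1$ and
$f_2$ with
\begin{equation}
\bigl|f(y)-f_1(y_1,\dots,y_r)\,f_2(y_{r+1},\dots,y_d)\bigr|\le\kappa f(x),
\qquad y\in Q .
\end{equation}
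Let $\HH$ be the set of bandwidth vectors with $h_j=h_0$ for $j>r$, and with
$h_j\in\{h_0,h_0\beta,h_0\beta^2,\dots\}$ and $h_j\ge n^{-1/(r+1)}$ for
$j\le r$. All $O$ and $o$ terms are nonrandom, and uniform in $h\in\HH$ and
in $j$.

We begin with the population derivatives.

\begin{theorem}\label{thm:pop}
For $j\le r$,
\begin{equation}\label{eq:rel}
h_jD_j(h)=\nu\,m_{jj}(x)\,h_j^2+o(h_+^2).
\end{equation}
If $f$ is $\kappa_n$-separable with $\kappa_n\to0$, then for $j>r$,
\begin{equation}\label{eq:irr}
h_jD_j(h)=O(\kappa_nh_+^2).
\end{equation}
\end{theorem}

The second result says that, on the scale of the threshold, the rodeo sees
the population derivatives without error.

\begin{theorem}\label{thm:sample}
There are events $\Omega_n$ with $\P(\Omega_n)\to1$ on which, for all
$h\in\HH$ and $j\le d$,
\begin{align}
h_j\lambda_j&=(1+o(1))\Lambda(h),\label{eq:thr}\\
h_jZ_j&=h_jD_j(h)+o(\Lambda(h)),\label{eq:Z}\\
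\hat m_h(x)&=m(x)+O\bigl(h_+^2+\Lambda(h)\bigr).\label{eq:est}
\end{align}
\end{theorem}

For the main theorem, define the nonrandom number
\begin{equation}
\Delta_n=\max_{j>r}\frac{h_0|D_j(h^0)|}{\Lambda(h^0)},
\end{equation}
with $\Delta_n=0$ if $r=d$. There are two further assumptions.
\begin{enumerate}
\item[(A1$'$)] $\limsup_n\Delta_n<1$.
\item[(A2)] $\liminf_n\min_{j\le r}|m_{jj}(x)|>0$.
\end{enumerate}

\noindent{\it Discussion of the assumptions.}
Conditions (C1) and (A2) are those of Lafferty and Wasserman. They too use a
compactly supported product kernel with vanishing odd moments, and they
differentiate its logarithm. Condition (C2) makes this precise and admits the
Epanechnikov kernel; a different support only rescales the bandwidths.
Condition (C3) follows from the journal version's bound on four derivatives,
and Example~\ref{ex:curv} shows that logarithmic growth cannot be allowed.
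Condition (C4) holds for the uniform density when $Q$ lies in the unit cube.
It also follows from the preprint's assumptions on $f$, when $f(x)$ and the
relevant part of its gradient are treated as constants, as they are in the
proofs there; see Theorem~\ref{thm:mod}. Assumption (A1$'$) takes the place
of \eqref{eq:oldA1}. Parts (b) and (c) below show how to check it and why it
is needed.

\begin{theorem}\label{thm:main}
\
\begin{enumerate}
\item[\rm(a)] Under {\rm(A1$'$)} and {\rm(A2)},
\begin{equation}\label{eq:bw1}
\P\bigl(h_j^\star=h_0\ \text{for all } j>r\bigr)\longrightarrow1,
\end{equation}
and for each $\varepsilon>0$,
\begin{equation}\label{eq:bw2}
\P\bigl(n^{-1/(4+r)-\varepsilon}\le h_j^\star\le n^{-1/(4+r)+\varepsilon}
\ \text{for all } j\le r\bigr)\longrightarrow1 .
\end{equation}
\item[\rm(b)] If $f$ is $O(n^{-1/2})$-separable, then $\Delta_n\to0$, so
{\rm(A1$'$)} holds. This is the case if $f$ is uniform, and more generally
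if the relevant covariates are independent of the irrelevant ones.
\item[\rm(c)] If $\Delta_n\ge1+c$ along a subsequence, for some $c>0$, then
the probability in \eqref{eq:bw1} tends to zero along that subsequence.
\end{enumerate}
\end{theorem}

Thus, under (C1)--(C4) and (A2), part (a) covers every case in which its
conclusions are true, except for the borderline $\limsup\Delta_n=1$.
Example~\ref{ex:dep} shows that the exponent $1/2$ in part (b) cannot be
lowered.

\begin{corollary}\label{cor:risk}
Under {\rm(A1$'$)} and {\rm(A2)}, for each $\varepsilon>0$,
\[
\bigl(\hat m_{h^\star}(x)-m(x)\bigr)^2=O_P\bigl(n^{-4/(4+r)+\varepsilon}\bigr).
\]
\end{corollary}

This is the pointwise form of the risk bound given in \citet{LW08}. That
version also states explicit bounds on the stopping time, whose constants we
do not track. From \eqref{eq:bw1} and \eqref{eq:bw2}, the number of sweeps is
$(1+o_P(1))\log n/((4+r)\log(1/\beta))$.

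The designs admitted by the preprint can all be handled if the threshold is
enlarged in the way suggested there.

\begin{theorem}\label{thm:mod}
Suppose that $f(x)$ is bounded away from zero, that the second derivatives of
$f$ are $O(1/d^2)$ on $Q$, and that
$\sum_j|\partial_j\log f(x)|=O(1)$. Then {\rm(C4)} holds automatically.
Assume {\rm(A2)}, and in sweep $t$ replace $\lambda_j$ by
$\lambda_j+\rho_n\beta^{3t}$, where $\rho_n/h_0^3\to\infty$ and
$\rho_n/h_0\to0$. Then \eqref{eq:bw1} and \eqref{eq:bw2} hold.
\end{theorem}

The gradient condition follows from \eqref{eq:oldA1} when the $r$ relevant
derivatives of $\log f$ are bounded at $x$.

\section{Proofs of the Results}\label{sec:proofs}

Take $x=0$. Subtracting an affine function from $m$ changes neither $Z_j$,
nor $D_j$, nor the estimation error, so assume that $m(0)=0$ and
$\nabla m(0)=0$. Since $r$ is bounded, we may treat it as fixed. On the cube
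$[-1,1]^d$ put
\[
M(u)=m(hu),\qquad p(u)=f(hu)/f(0),\qquad \phi(u)=(1,u/\sqrt\nu)^\T .
\]
Integrals, and norms of functions, are over this cube. We write $|\cdot|$
for the Euclidean norm, $\|\cdot\|$ for the operator norm, and
$e=(1,0,\dots,0)^\T$. By (C1)--(C4), $C^d=n^{o(1)}$ for each constant $C>0$,
$h_0^d=n^{o(1)}$, and
\begin{equation}\label{eq:sizes}
\|M\|_\infty=O(h_+^2),\quad \|p-1\|_\infty=o(1),\quad
N\ge n^{1/(r+1)-o(1)},\quad \#\HH\le(\log n)^{O(1)}.
\end{equation}

\subsection{A Formula for the Derivative}

Fix $h$ and $j$, and abbreviate $L=L_j$. With $U_i=X_i/h$, define
\[
\hat\pi[z]=\frac1N\sum_{i=1}^n z(U_i),\qquad
\pi[z]=\E\hat\pi[z]=\int zp
\]
for functions $z$ vanishing outside the cube. Let
\begin{equation}
\begin{gathered}
A=\pi[K\phi\phi^\T],\qquad B=\pi[L\phi\phi^\T],\\
a=A^{-1}e,\qquad b=-A^{-1}Ba,\qquad g=(La+Kb)^\T\phi,
\end{gathered}
\end{equation}
and define $\hat A,\hat B,\hat a,\hat b,\hat g$ in the same way from $\hat\pi$.
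Invertibility is checked in \eqref{eq:ab} below. Then
$\hat m_h(0)=e^\T\hat A^{-1}N^{-1}\sum_iK(U_i)\phi(U_i)Y_i$.

An intercept is unaffected by rescaling the regressors or the weights. So we
may differentiate with the regressors held fixed and with weights
$K(X_i/h)/\prod_l h_l$. The operator $h_j\,\partial/\partial h_j$ then just
replaces $K$ by $L$. (As $k$ is Lipschitz, this is legitimate almost surely
in the sample, and under the integral sign in the population.) The rule for
differentiating an inverse gives
\begin{equation}\label{eq:formula}
h_jZ_j=\frac1N\sum_i\hat g(U_i)Y_i,\qquad h_jD_j=\pi[gM],\qquad
\hat\pi[\hat g\phi]=\pi[g\phi]=0,
\end{equation}
where the last equations say that $\hat B\hat a+\hat A\hat b=Ba+Ab=0$.

The function $L$ is obtained from $K$ by replacing the factor $k(u_j)$ with
$\ell(u_j)$, where $\ell(t)=-(tk(t))'$. This function is bounded and even,
with $\int\ell=0$ and $\int t^2\ell=2\nu>0$. Hence
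\begin{equation}\label{eq:moments}
\int K\phi\phi^\T=I,\qquad \int L\phi=0,\qquad \|L\|_1\asymp1,\qquad
\|L\|_2\asymp\|K\|_2\ge2^{-d/2}.
\end{equation}
Let $w$ be any of $K,L,K^2,L^2$. Since $|w|$ is even in each coordinate, the
matrix $\int|w|\phi\phi^\T$ is diagonal, with entries at most $\|w\|_1/\nu$.
By the Cauchy--Schwarz inequality, for every vector $v$ and bounded
function $q$,
\begin{equation}\label{eq:gram}
\int|w|\,(v^\T\phi)^2\le\frac{|v|^2\|w\|_1}{\nu},\qquad
\Bigl\|\int wq\,\phi\phi^\T\Bigr\|\le\frac{\|q\|_\infty\|w\|_1}{\nu}.
\end{equation}
The second bound also applies to the first column, $\int wq\phi$. Neither
bound has a factor depending on $d$. Taking $q=p-1$ gives
\begin{equation}\label{eq:close}
\Bigl\|\pi[w\phi\phi^\T]-\int w\phi\phi^\T\Bigr\|=o(\|w\|_1).
\end{equation}
Together with \eqref{eq:moments}, this yields $\|A-I\|=o(1)$, $\|B\|=O(1)$
and $|Be|=o(1)$. So $A$ is invertible for large $n$, and
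\begin{equation}\label{eq:ab}
|a-e|+|b|=o(1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:pop}}

We have $g-L=L(a-e)^\T\phi+Kb^\T\phi$. By \eqref{eq:gram}, \eqref{eq:ab} and
the Cauchy--Schwarz inequality, $\|g-L\|_1=o(1)$, and so $\|g\|_1=O(1)$.
Therefore $h_jD_j=\int LM+o(h_+^2)$. For $j\le r$, integrate by parts and use
$m_j(hu)=\sum_{l\le r}m_{jl}(0)h_lu_l+O(h_+^2)$ to get
\[
\int LM=h_j\int K(u)\,u_j\,m_j(hu)\,du=\nu\,m_{jj}(0)h_j^2+O(h_+^3).
\]
This proves \eqref{eq:rel}.

Now let $j>r$, and split $u=(u',u'')$ into its relevant and irrelevant parts.
By separability, $|p(u)-p_1(u')p_2(u'')|\le\kappa_n$ for some $p_1,p_2$.
Normalize so that $p_2(0)=1$; then $\|p_1-1\|_\infty=o(1)$. Let $R_0(u')$ be
the residual of the least squares fit of $M$ on $(1,u')$ with weight
$p_1(u')\prod_{l\le r}k(u_l)$. This fit has fixed dimension and a
well-conditioned Gram matrix, so $\|R_0\|_\infty=O(h_+^2)$.

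Every term of $g$ is a product of $\prod_{l\le r}k(u_l)$, an affine function
of $u'$, and a function of $u''$. Integrating first over $u'$, the normal
equations give $\int gR_0\,p_1p_2=0$. Since $M-R_0$ is affine and
$\pi[g\phi]=0$,
\[
h_jD_j=\int gR_0\,p=\int gR_0\,(p-p_1p_2)=O(\kappa_nh_+^2).\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:sample}}

{\it The identity.} Define the nonrandom quantities
\[
\theta=A^{-1}\pi[K\phi M],\qquad R=M-\theta^\T\phi,\qquad
\eta=A^{-1}\pi[L\phi R],\qquad \psi=LR-K\eta^\T\phi .
\]
By construction,
\begin{equation}\label{eq:centered}
\pi[\phi KR]=0,\qquad \pi[\phi\psi]=0 .
\end{equation}
These are the normal equations and their derivative. By \eqref{eq:formula},
$h_jD_j=\pi[gR]=e^\T\eta$ and $h_j\mu_j=\hat\pi[\hat gR]$. Substitute
$LR=\psi+K\eta^\T\phi$ in the latter, and use $\hat a^\T\hat A\eta=e^\T\eta$.
Whenever $\hat A$ is invertible, this gives
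\begin{equation}\label{eq:identity}
\boxed{\;h_j(\mu_j-D_j)=\hat a^\T\hat\pi[\phi\psi]+\hat b^\T\hat\pi[\phi KR].\;}
\end{equation}
The second bound in \eqref{eq:gram} shows that $|\theta|=O(h_+^2)$, and then
that $|\eta|=O(h_+^2)$. Now apply the first bound with $w=K^2$ and $w=L^2$,
and recall that the coordinates of $\phi$ are bounded. Each coordinate $z$
of $\phi\psi$ or $\phi KR$ satisfies
\begin{equation}\label{eq:norms}
\|z\|_2=O(h_+^2\|K\|_2),\qquad \|z\|_\infty\le h_+^2\,n^{o(1)}.
\end{equation}

\medskip\noindent{\it Concentration.}
Bernstein's inequality \citep[Theorem 2.10]{BLM13} states that a sum of
independent centered variables, each bounded in absolute value by $H$ and
with total variance at most $V$, exceeds $\sqrt{2Vy}+Hy/3$ in absolute value
with probability at most $2e^{-y}$. Since $p\le2$ for large $n$, any fixed
$z$ satisfies
\begin{equation}\label{eq:bern}
|\hat\pi[z]-\pi[z]|\le2\|z\|_2\sqrt{y/N}+\|z\|_\infty\,y/N
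\end{equation}
with probability at least $1-2e^{-y}$. Apply this, for all $h\in\HH$ and
$j\le d$, to the coordinates of $\phi\psi$ and $\phi KR$ and to the entries
of the four matrices $w\phi\phi^\T$. That makes $(\log n)^{O(1)}$ functions.
So with $y=C_1\log\log n$ and $C_1$ a large constant, all these inequalities
hold on an event of probability tending to one, determined by the design.
We work on this event.

The matrix entries have $L^2$ and $L^\infty$ norms at most $n^{o(1)}$. Hence
$\|(\hat\pi-\pi)[w\phi\phi^\T]\|\le n^{o(1)}N^{-1/2}=o(\|w\|_1)$. It follows
that \eqref{eq:close} holds for $\hat\pi$. Consequently $\hat A$ is
invertible, and \eqref{eq:ab} holds for $\hat a$ and $\hat b$.

\medskip\noindent{\it The threshold.}
Write $\hat g-L=L(\hat a-e)^\T\phi+K\hat b^\T\phi$, and use \eqref{eq:close}
for $\hat\pi$ with $w=L^2$ and $w=K^2$. We obtain
$\hat\pi[(\hat g-L)^2]=o(\|L\|_2^2)$ and $\hat\pi[L^2]=(1+o(1))\|L\|_2^2$. Thus
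\[
h_j^2s_j^2=\frac{\sigma^2\,\hat\pi[\hat g^2]}{N}
=(1+o(1))\frac{\sigma^2\|L\|_2^2}{N},
\]
which is \eqref{eq:thr}.

\medskip\noindent{\it The statistic.}
By \eqref{eq:centered}, \eqref{eq:norms} and \eqref{eq:bern}, each coordinate
of the two sums in \eqref{eq:identity} is $O(h_+^2\|K\|_2\sqrt{y/N})$. The
second term of \eqref{eq:bern} is absorbed because $N$ is at least a fixed
power of $n$. There are $d+1$ coordinates, $|\hat a|+|\hat b|=O(1)$, and
$dy=O(\log n)=O(\tau^2)$. Therefore
\[
h_j|\mu_j-D_j|=O\bigl(h_+^2\|K\|_2\sqrt{dy/N}\bigr)=O(h_+^2\Lambda)=o(\Lambda).
\]
Given the design, $Z_j-\mu_j$ is $N(0,s_j^2)$, so it exceeds
$s_j\sqrt{2y}=o(\lambda_j)$ in absolute value with probability at most
$2e^{-y}$. A union bound over $h$ and $j$ proves \eqref{eq:Z}.

\medskip\noindent{\it The estimator.}
Given the design, $\hat m_h(0)$ is Gaussian. Its mean is
$\hat a^\T\hat\pi[K\phi M]$, which by Cauchy--Schwarz is at most
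$\|M\|_\infty(\hat\pi[K]\,\hat a^\T\hat A\hat a)^{1/2}=O(h_+^2)$ in absolute
value. Its variance is
$\sigma^2\hat\pi[K^2(\hat a^\T\phi)^2]/N=O(\Lambda^2/\tau^2)$. The same union
bound proves \eqref{eq:est}. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:risk}}

Work on $\Omega_n$, with $n$ large, and put $\omega=n^{-1/(4+r)}$. Since
$n\omega^r=\omega^{-4}$, for $h\in\HH$ we have
\begin{equation}\label{eq:Lambda}
\Lambda(h)=n^{o(1)}\,\omega^2\prod_{l\le r}(\omega/h_l)^{1/2}.
\end{equation}
Fix $\varepsilon>0$ so small that
$\omega n^{-(r+5)\varepsilon}>n^{-1/(r+1)}$.

\medskip\noindent{\it Step 1: irrelevant variables leave at once.}
By \eqref{eq:thr} and \eqref{eq:Z}, in the first sweep
\[
\max_{j>r}|Z_j|/\lambda_j=(1+o(1))\Delta_n+o(1).
\]
Under (A1$'$) this is less than $1$, which gives \eqref{eq:bw1}. The same
equation proves part (c).

\medskip\noindent{\it Step 2: relevant variables do not leave early.}
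Suppose that all relevant variables are active, with common bandwidth
$s\ge\omega n^{\varepsilon}$. Then $\Lambda\le n^{o(1)}\omega^2=o(s^2)$. By
\eqref{eq:rel} and (A2), $s|D_j|\ge cs^2$ for some $c>0$ and all $j\le r$.
So $|Z_j|>\lambda_j$, and all of them stay active. By induction, the
algorithm reaches a vector in $\HH$ with $h_+<\omega n^\varepsilon$, and this
inequality persists from then on.

\medskip\noindent{\it Step 3: relevant variables do not stay too long.}
Suppose that $h\in\HH$, that $h_+<\omega n^\varepsilon$, and that an active
$j$ has $h_j\le\omega n^{-(r+4)\varepsilon}$. By \eqref{eq:Lambda},
\[
\Lambda\ge\omega^2\,n^{((r+4)-(r-1))\varepsilon/2-o(1)}
=\omega^2n^{5\varepsilon/2-o(1)},
\]
while \eqref{eq:rel} gives $h_jD_j=O(\omega^2n^{2\varepsilon})=o(\Lambda)$.
So $|Z_j|<\lambda_j$ and $j$ is deactivated. By induction over the sweeps, no
bandwidth falls below
$\beta\omega n^{-(r+4)\varepsilon}\ge\omega n^{-(r+5)\varepsilon}$, the path
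never leaves $\HH$, and the algorithm stops. As $\varepsilon$ is arbitrarily
small, \eqref{eq:bw2} follows. This proves part (a).

\medskip
For part (b), note that $f\ge f(0)/2$ on $Q$, so $f(0)(2h_0)^d\le2$. With
$\|K\|_2^2\ge2^{-d}$, this gives $\Lambda(h^0)\ge c\tau/\sqrt n$ for some
$c>0$. By \eqref{eq:irr}, $\Delta_n=O(\kappa_nh_0^2\sqrt n/\tau)\to0$.

Finally, the bounds on $h^\star$ and \eqref{eq:Lambda} show that
$(h^\star_+)^2+\Lambda(h^\star)\le\omega^2n^{O(\varepsilon)}$. Since
\eqref{eq:est} holds for all $h\in\HH$ at once, it applies to $h^\star$, and
the corollary follows. \qed

\begin{remark}
One may instead update the bandwidths one at a time within a sweep. The
active bandwidths then agree up to a factor $\beta$ at every test, which
changes only constants in Steps 2 and 3. The ratios defining $\Delta_n$ must
be evaluated where the irrelevant variables are actually tested. Part (b) is
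unaffected, because \eqref{eq:irr} is uniform and
$\Lambda(h)\ge\Lambda(h^0)$ on $\HH$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:mod}}

Let $v=\nabla\log f(0)$. For $y\in Q$, Taylor's theorem gives
$f(y)/f(0)=1+v^\T y+O(h_0^2)$, with $\sum_l|v_ly_l|=O(h_0)$. Thus $f/f(0)\to1$
uniformly on $Q$, and $f(0)\le2(2h_0)^{-d}=n^{o(1)}$, so (C4) holds.
Comparison with
\[
\Bigl(1+\sum_{l\le r}v_ly_l\Bigr)\Bigl(1+\sum_{l>r}v_ly_l\Bigr)
\]
shows that $f$ is $O(h_0^2)$-separable. By \eqref{eq:irr},
$D_j(h^0)=O(h_0^3)=o(\rho_n)$ for $j>r$. With \eqref{eq:thr} and
\eqref{eq:Z}, this gives the conclusion of Step~1. In Step~2 we have
$s=h_0\beta^t$, so the added threshold is at most $(\rho_n/h_0)s=o(s)$,
whereas $|D_j|\ge cs$. In Step~3 a larger threshold can only help. \qed

\subsection{Verification of the Examples}\label{sec:verify}

{\it Example~\ref{ex:dep}.} Conditions (C1)--(C4) hold. By symmetry the
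population slopes vanish, and the intercept is the weighted mean of $m$.
With $\nu_4=\int t^4k(t)\,dt>\nu^2$ and $\zeta=n^{-\gamma}h_1^2h_2^2$,
\[
\bar m_h(0)=h_1^2\,\frac{\nu+\zeta\nu\nu_4}{1+\zeta\nu^2},\qquad
D_2(h^0)=(2+o(1))\,\nu(\nu_4-\nu^2)\,n^{-\gamma}h_0^5 .
\]
Since $\Lambda(h^0)=n^{-1/2+o(1)}$, we get
$\Delta_n=n^{1/2-\gamma+o(1)}\to\infty$. Theorem~\ref{thm:main}(c) gives
\eqref{eq:fail}.

\medskip\noindent{\it Example~\ref{ex:curv}.}
First take $m(y)=y_1^2$, with $h=h^0$ and $j=2$. Then $p=1$,
$R=h_0^2(u_1^2-\nu)$, $\eta=0$ and $D_2=0$. By Chebyshev's inequality, both
sums in \eqref{eq:identity} are $O_P(h_0^2N^{-1/2})$. Since $\hat a\to e$ and
$\hat b\to0$ in probability,
\[
\sqrt N\,\mu_2/h_0=\sqrt N\,\hat\pi[L_2(u_1^2-\nu)]+o_P(1).
\]
The sum on the right has independent centered terms of size $O(N^{-1/2})$
and total variance $\int L_2^2(u_1^2-\nu)^2>0$. By Lindeberg's theorem it has
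a nondegenerate normal limit. In view of \eqref{eq:thr}, so does
$\tau\mu_2/(h_0^2\lambda_2)$.

Now multiply $m$ by $\log n$. This multiplies $\mu_2$ by $\log n$, and leaves
both $\lambda_2$ and $Z_2-\mu_2=o_P(\lambda_2)$ unchanged. Because
$h_0^2\log n/\tau\to\infty$, we have $|Z_2|/\lambda_2\to\infty$ in
probability, which gives \eqref{eq:fail}. \qed

\end{document}
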